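# Perfect correlation is not least favorable for a secondary endpoint tested after a group sequential primary test

Claude

*Autonomous unpublished manuscript*

**Abstract.** In group sequential trials, a secondary endpoint is often tested once, at the look where the primary endpoint becomes significant. Its critical value can be lowered by calibrating it to the primary boundary. This calibration is carried out under perfect correlation of the two endpoints, which is taken to be the worst case. We show that this assumption is false. With $K$ equally spaced looks and a suitable primary boundary, the family-wise error rate is asymptotically $K\alpha/2$ as $\alpha\to0$, and this value is reached at correlation $1/4$. Likelihood ratio boundaries give an inflation of order at least $\sqrt K$. For non-increasing primary boundaries we prove that the calibration is correct to first order, but it can still fail for a Haybittle–Peto boundary at $\alpha=0.025$. We also give a modified calibration that is valid for every primary boundary and every non-negative correlation, and whose critical value never exceeds Pocock's.

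## 1 Introduction

Confirmatory trials frequently rank their endpoints, so that a claim on a secondary endpoint requires success on the primary one. If the trial has interim analyses, the usual procedure is:

1. Stop at the first look at which the primary statistic crosses its level $\alpha$ boundary, and reject the primary hypothesis.
2. At this look, reject the secondary hypothesis if its statistic exceeds a critical value.

The data decide at which look the second test is performed. Hung, Wang and O'Neill [4] showed that, for this reason, an unadjusted secondary test does not control the family-wise error rate (FWER). Glimm, Maurer and Bretz [1] and Tamhane, Mehta and Liu [9] showed that a level $\alpha$ group sequential boundary for the secondary endpoint restores control. They also analyzed two looks in detail. For the usual boundaries, the worst case then occurs when the correlation $\rho$ between the endpoints equals 1.

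With more looks, a level $\alpha$ secondary boundary is often conservative. Tamhane, Gou, Jennison, Mehta and Curto [8] therefore proposed a *refined* boundary, which is lowered until the error rate at $\rho=1$, maximized over the primary effect, equals $\alpha$. They recommend an O'Brien–Fleming boundary [5] for the primary endpoint and a constant, Pocock-type boundary [7] for the secondary one. Related work treats estimation of $\rho$ [10] and different information times [2].

The refinement controls the FWER only if no other correlation is worse than $\rho=1$. We know of no proof of this for more than two looks, and of no counterexample. In this article we answer the question in the negative and determine how large the error can be.

The next section describes the procedure. We then compute its worst-case error rate at small levels for a given primary boundary. The following section derives a valid critical value and bounds the inflation for non-increasing boundaries. An example at the conventional level and a discussion follow. The proofs of the general statements are in the Appendix.

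## 2 Description of the testing procedure

Let $0<t_1<\dots<t_K$ be the information levels of the looks. Let $B$ and $B'$ be standard Brownian motions with correlation $\rho\in[0,1]$, and put
$$Z_k=B(t_k)/\sqrt{t_k},\qquad Y_k=B'(t_k)/\sqrt{t_k}.$$
The primary statistic is $Z_k+\Delta\sqrt{t_k}$, where $\Delta$ is the primary effect. The secondary statistic is $Y_k$ on the boundary of its null hypothesis; a negative secondary effect only lowers the error rate. We write $\phi$ for the standard normal density, $\bar\Phi=1-\Phi$ for its upper tail, and $z_p=\bar\Phi^{-1}(p)$.

The primary boundary $c_1,\dots,c_K$ is finite and has exact one-sided level $\alpha<1/2$. The trial stops at
$$\tau=\min\{k: Z_k\ge \ell_k\},\qquad \ell_k=c_k-\Delta\sqrt{t_k},$$
with $\tau=\infty$ if there is no such look. We consider a constant secondary critical value $d$ and write $q=\bar\Phi(d)$.

For $\Delta\le0$, the primary test bounds the FWER by $\alpha$. For $\Delta>0$, the FWER is
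$$e(\Delta,\rho,d)=P(\tau\le K,\ Y_\tau\ge d).$$
The refined critical value $d_\alpha$ is the smallest $d$ with
$$F(d):=\sup_{\Delta\ge0}e(\Delta,1,d)\le\alpha .$$
The function $F$ is continuous and non-increasing. It satisfies $q\le F(d)\le Kq$, where the lower bound comes from $\Delta\to\infty$. Hence
$$F(d_\alpha)=\alpha,\qquad \alpha/K\le\bar\Phi(d_\alpha)\le\alpha. \tag{1}$$
The question is whether
$$\mathrm{FWER}^*:=\sup_{\Delta>0,\ 0\le\rho\le1}e(\Delta,\rho,d_\alpha)$$
is at most $\alpha$. By (1), it is at most $K\alpha$.

As in Whitehead [12], we regress the secondary on the primary endpoint. Given the path of $B$, the statistic $Y_k$ is normal with mean $\rho Z_k$ and variance $\sigma^2=1-\rho^2$. Let $(Z,Y)$ be standard bivariate normal with correlation $\rho$. Then
$$e(\Delta,\rho,d)=q\,E\big[r_\Delta(Z)\mid Y\ge d\big],\qquad r_\Delta(z)=\sum_{k=1}^K P(\tau=k\mid Z_k=z). \tag{2}$$

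To evaluate $r_\Delta$, put $u_k=t_k^{-1/2}$ and $a_k=c_ku_k$. For $j<k$, the variables $\xi_{jk}=Z_ju_j-Z_ku_k$ are independent of $Z_k$ and have variances $u_j^2-u_k^2$. Therefore
$$r_\Delta(z)=\sum_{k=1}^K \mathbf 1\{\Delta+zu_k\ge a_k\}\,Q_k(\Delta+zu_k), \tag{3}$$
where $Q_1=1$ and
$$Q_k(v)=P(v+\xi_{jk}<a_j\text{ for all }j<k).$$
For $k\ge2$, the function $Q_k$ has a bounded, continuous and strictly negative derivative.

## 3 Inflation under different primary boundaries

Fix the looks and a boundary shape $w_1,\dots,w_K$ with $\min_k w_k=1$. Let $c_k=Cw_k$, where $C$ is chosen to give level $\alpha$.

At small levels, a false secondary rejection at look $k$ is accompanied by $Z_k\approx\rho C$. The primary path is then nearly a straight line, which either first crosses the boundary at look $k$ or does not. Each look at which it does contributes about $q$ to the error rate.

To count these looks, let $m_k=w_ku_k$ and $M_k=\min_{j<k}m_j$, with $M_1=\infty$. Define the possibly empty intervals
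$$J_k(x)=[\,m_k-xu_k,\ M_k-xu_k\,],\qquad 0\le x\le1 .$$
Let $n^+(x)$ be the largest number of these intervals that contain a common point $\delta\ge0$. Let $n^-(x)$ be the largest number whose interiors contain a common point $\delta>0$.

**Theorem 1.** *For every $\rho\in[0,1]$,*
$$\liminf_{\alpha\to0}\ \frac1\alpha\sup_{\Delta>0}e(\Delta,\rho,d_\alpha)\ \ge\ \frac{n^-(\rho)}{n^+(1)}.$$
*Moreover,*
$$\limsup_{\alpha\to0}\ \frac{\mathrm{FWER}^*}{\alpha}\ \le\ \frac{\max_{0\le x\le1}n^+(x)}{n^-(1)} .$$

We apply this to two boundaries with equally spaced looks $t_k=k$.

### 3.1 A boundary with inflation $K/2$

Let $K\ge3$ and $w_k=(3\sqrt k+1)/4$, so that $m_k=(3+u_k)/4$. At $x=1/4$, every interval has positive length and left end $3/4$. Thus $n^-(1/4)=K$.

At $x=1$ we have $J_1(1)=[0,\infty)$, and $J_2(1)$ has interior points in $(0,\infty)$. For $k\ge2$, the interval $J_k(1)$ lies strictly to the left of $J_{k+1}(1)$ if $u_{k-1}-u_k<3(u_k-u_{k+1})$. This holds because
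$$\frac{u_{k-1}-u_k}{u_k-u_{k+1}}=\sqrt{\frac{k+1}{k-1}}\cdot\frac{\sqrt k+\sqrt{k+1}}{\sqrt{k-1}+\sqrt k}<\frac{k+1}{k-1}\le3 .$$
Hence $n^-(1)=n^+(1)=2$, and Theorem 1 gives
$$\lim_{\alpha\to0}\mathrm{FWER}^*/\alpha=K/2 .$$
This limit is already reached at $\rho=1/4$. In particular, the trivial bound $K\alpha$ has the correct order in $K$.

### 3.2 A likelihood ratio boundary

Let $w_k=(k+1)/(2\sqrt k)$. The trial then stops when the likelihood ratio of $\Delta=C$ against $\Delta=0$ reaches $e^{C^2/2}$. This is the upper boundary of a sequential probability ratio test [11]. Here
$$2J_k(x)=\Big[\,1+\frac1k-\frac{2x}{\sqrt k},\ \ 1+\frac1{k-1}-\frac{2x}{\sqrt k}\,\Big].$$

**Table 1.** Intervals for the likelihood ratio boundary, rounded to three decimals.

| $k$ | $2J_k(1)$ | $2J_k(1/2)$ |
|---|---|---|
| 1 | $[0,\infty)$ | $[1,\infty)$ |
| 2 | [0.086, 0.586] | [0.793, 1.293] |
| 3 | [0.179, 0.345] | [0.756, 0.923] |
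| 4 | [0.250, 0.333] | [0.750, 0.833] |
| 5 | [0.306, 0.356] | [0.753, 0.803] |
| 6 | [0.350, 0.384] | [0.758, 0.792] |
| 7 | [0.387, 0.411] | [0.765, 0.789] |
| 8 | [0.418, 0.436] | [0.771, 0.789] |
| 9 | [0.444, 0.458] | [0.778, 0.792] |
| 10 | [0.468, 0.479] | [0.784, 0.795] |

For $k\ge6$, the interval $J_k(1)$ lies strictly to the left of $J_{k+1}(1)$. For $k=6$ this is seen in Table 1, and for $k\ge7$ it follows from
$$\frac2{k^2-1}<(k+1)^{-3/2}\le2(u_k-u_{k+1}).$$
None of these intervals meets $J_3(1)$ or $J_4(1)$. Hence $n^+(1)\le5$ for every $K$.

In the last column, the point $0.786$ is interior to eight intervals. With ten looks and $\rho=1/2$, the asymptotic inflation is therefore at least $8/5$.

For general $K$, take $\rho=K^{-1/2}$ and $2\delta=1-\rho^2+K^{-2}$. Then $\delta$ is interior to $J_k(\rho)$ if
$$(u_k-\rho)^2<K^{-2}<(u_k-\rho)^2+\frac1{k(k-1)} .$$
This holds whenever $K^2/(\sqrt K+1)^2<k\le K$, which is true for at least $2\sqrt K-3$ looks. Consequently
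$$\liminf_{\alpha\to0}\mathrm{FWER}^*/\alpha\ \ge\ (2\sqrt K-3)/5 .$$

## 4 Accounting for an unknown correlation

Computations at $\rho=1$ do suffice for error control, provided that other secondary levels are also taken into account. Define
$$G_\Delta(p)=e(\Delta,1,z_p)=\int_{z_p}^\infty r_\Delta(z)\phi(z)\,dz,\qquad 0\le p\le1,$$
and let $\hat G_\Delta$ be the least concave majorant of $G_\Delta$.

**Theorem 2.** *For every primary boundary and every $\Delta$:*

*(a) $e(\Delta,\rho,d)\le\hat G_\Delta(\bar\Phi(d))$ for all $\rho\in[0,1]$ and all $d$.*

*(b) $\hat G_\Delta$ is the least concave majorant of the finitely many points $(p,G_\Delta(p))$ with $p\in\{0,1,\bar\Phi(\ell_1),\dots,\bar\Phi(\ell_K)\}$.*

*(c) $\hat G_\Delta(p)\le P(\max_kZ_k\ge z_p)$ for all $p$.*

We propose to use the smallest $d$ with
$$\sup_{\Delta\ge0}\hat G_\Delta(\bar\Phi(d))\le\alpha .$$
By (a), this critical value controls the FWER for all $\rho\in[0,1]$. By (c), it is at most Pocock's level $\alpha$ constant. By (b), it requires only probabilities of the kind already used for $d_\alpha$.

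The boundaries of Section 3 increase on the $z$-scale. For non-increasing boundaries, which include those of Pocock, O'Brien–Fleming and Haybittle–Peto, the inflation vanishes as $\alpha\to0$.

**Theorem 3.** *If $c_1\ge\dots\ge c_K$, then*
$$\mathrm{FWER}^*\ \le\ \sup_{\Delta\ge0}\hat G_\Delta(\bar\Phi(d_\alpha))\ \le\ \alpha\Big(1+\frac{(2+\log K)\,L}{z_\alpha}\Big),$$
*where $L=u_1\sum_{j<k}\{2\pi(u_j^2-u_k^2)\}^{-1/2}$ depends only on the timing of the looks.*

For these boundaries and a fixed schedule, the refined boundary is thus valid to first order, and the bound of Theorem 2 is sharp to first order.

## 5 Example

We now show that the factor in Theorem 3 cannot be replaced by 1, even for a textbook boundary at the conventional level. Call $\Delta$ a *breakpoint* if $\ell_k=d$ for some $k$.

**Proposition 4.** *Suppose that $\Delta$ is not a breakpoint and that $\ell_k<d$ for some $k\ge2$. Then $e(\Delta,\rho,d)>e(\Delta,1,d)$ for all $\rho<1$ sufficiently close to 1.*

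Take $\alpha=0.025$ and three looks with $\sqrt{t_k}=1,\ 8,\ 160$. Use the Haybittle–Peto boundary [3] $c_1=c_2=3$, with $c_3$ chosen to give level $\alpha$. We show that the maximum defining $F(d_\alpha)$ is attained away from the breakpoints.

### 5.1 Location of the refined critical value

Since $\bar\Phi(c_3)\ge\alpha-2\bar\Phi(3)$, we have $c_3<2.01$. By (1), $d_\alpha<2.40$.

Let $2.24\le d\le2.40$, so that $q<0.01255$. Then $\ell_3<d$ for all $\Delta\ge0$, and the only non-negative breakpoints are
$$\Delta_2=(3-d)/8,\qquad \Delta_1=3-d .$$

The pairs $(Z_1,Z_2)$, $(Z_1,Z_3)$ and $(Z_2,Z_3)$ have correlations $r=1/8$, $1/160$ and $1/20$. Given that the first member of a pair takes a value at most 4, the second exceeds $d$ with probability at most $\bar\Phi(2.24-4r)$. These bounds are below $0.041$, $0.014$ and $0.021$, respectively.

At $\Delta_2$ we have $\ell_2=d$ and $2.905\le\ell_1\le2.925$. For $\rho=1$, an error occurs exactly when $Z_1\ge\ell_1$, $Z_2\ge d$ or $Z_3\ge d$. The second Bonferroni inequality gives
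$$e(\Delta_2,1,d)\ \ge\ 2q+0.945\,\bar\Phi(\ell_1)-0.021q-3\bar\Phi(4)\ >\ 2q+0.0012 . \tag{4}$$
Since $2\bar\Phi(2.24)>\alpha$, it follows that $d_\alpha>2.24$. From now on, $d=d_\alpha$.

### 5.2 Location of the maximum

At $\Delta_1$ we have $\ell_2=3-8(3-d)\le-1.8$. Hence
$$e(\Delta_1,1,d)\le2q+P(Z_2<\ell_2,\ Z_3\ge d)\le2q+q\,\Phi(-1.8)<2q+0.0005 .$$
By (4), $\Delta_1$ is not a maximizer.

For $\Delta_2\le\Delta\le\Delta_1$,
$$e(\Delta,1,d)=P(Z_1\ge\ell_1)+P(Z_1<\ell_1,Z_2\ge d)+P(Z_1<\ell_1,Z_2<\ell_2,Z_3\ge d).$$
Its right derivative at $\Delta_2$ is
$$\phi(\ell_1)\,P(Z_2<d,Z_3<d\mid Z_1=\ell_1)-8\phi(d)\,P(Z_1<\ell_1,Z_3\ge d\mid Z_2=d).$$
After division by $8\phi(d)$, this is at least
$$\frac{0.945}{8}\,e^{-(\ell_1^2-d^2)/2}-\bar\Phi\big(d\sqrt{19/21}\big).$$
With $\ell_1=3-(3-d)/8$, the last expression increases in $d$. At $d=2.24$ it exceeds $0.0213-0.0166>0$. So $\Delta_2$ is not a maximizer either.

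The function $e(\cdot,1,d)$ is continuous and tends to $q<\alpha$ as $\Delta\to\infty$. At $\Delta=0$ it is smaller than $\alpha$, because $c_3<d$. Its maximum $\alpha$ is therefore attained at some $\Delta^*>0$ that is not a breakpoint. Since $\ell_3<d$, Proposition 4 yields a correlation $\rho<1$ with
$$e(\Delta^*,\rho,d_\alpha)>0.025 .$$

## 6 Summary and discussion

Perfect correlation is not in general least favorable for a hierarchically tested secondary endpoint. A lower correlation lowers the primary statistic that typically accompanies a false secondary rejection. This can make the same primary effect compatible with stopping at many different looks. For increasing primary boundaries, the refined procedure can consequently exceed its level by a factor of order $K$.

For non-increasing boundaries, the inflation vanishes asymptotically, but exact control can fail. Our example has two very early looks, and we do not claim that its excess is of practical size. The large factors in Section 3 are limits as $\alpha\to0$.

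The concave majorant gives exact error control in all these cases. Our results concern constant secondary boundaries, non-negative correlation and designs without futility stopping. For the O'Brien–Fleming primary boundary we have proved validity of the original refinement to first order only, and its exact validity remains open.

## Appendix: Proofs

Throughout, $N$ denotes an independent standard normal variable. The bound $\bar\Phi(x)\le\phi(x)/x$ gives, for $d>0$,
$$\int_d^\infty(z-d)\phi(z)\,dz=\int_d^\infty\bar\Phi(z)\,dz\le q/d . \tag{5}$$

### A.1 Proof of Theorem 1

Let $d=d_\alpha$. We have $\bar\Phi(C)\le\alpha\le K\bar\Phi(C)$. Together with (1), this gives $C\to\infty$ and $d/C\to1$ as $\alpha\to0$.

Write $Z=\rho Y+\sigma N$. By (5), conditionally on $Y\ge d$, we have $Z/C-\rho\to0$ in probability, uniformly in $\rho$. Put $\Delta=C\delta$ and take the $\xi_{jk}$ independent of $(Z,Y)$. Then (2) and (3) give
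$$\frac{e(\Delta,\rho,d)}{q}=\sum_{k=1}^KP\Big(\delta+\frac{u_kZ}{C}\ge m_k,\ \ \delta+\frac{u_kZ+\xi_{jk}}{C}<m_j\ \text{ for all }j<k\ \Big|\ Y\ge d\Big).$$
The law of the $\xi_{jk}$ does not depend on $\alpha$.

If $\delta$ is interior to $J_k(\rho)$, the $k$th term tends to 1. Therefore
$$\liminf_{\alpha\to0}\ \sup_{\Delta>0}e(\Delta,\rho,d)/q\ \ge\ n^-(\rho). \tag{6}$$

For the upper bound, let $\rho=\rho_\alpha\to x$ and fix $\varepsilon>0$. The $k$th term tends to 0 uniformly over all $\delta$ outside
$$[\,m_k-xu_k-\varepsilon,\ M_k-xu_k+\varepsilon\,].$$
A family of these intervals has a common point in $[0,\infty)$ exactly when none of its left ends, nor 0, exceeds any of its right ends. A violation of this condition at $\varepsilon=0$ persists for small $\varepsilon$, and there are only finitely many families. For small $\varepsilon$, at most $n^+(x)$ of the enlarged intervals therefore share a point $\delta\ge0$. Hence
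$$\limsup_{\alpha\to0}\ \sup_{\Delta\ge0}e(\Delta,\rho_\alpha,d)/q\ \le\ n^+(x). \tag{7}$$

Applying (6) and (7) at $\rho=1$ and using $F(d)=\alpha$, we obtain
$$n^-(1)-o(1)\le\alpha/q\le n^+(1)+o(1).$$
The first claim now follows from (6). The second follows from (7), by passing to convergent subsequences of nearly maximizing correlations. ∎

### A.2 Proof of Theorem 2

(a) Let $0<\rho\le1$ and $D=(d-\sigma N)/\rho$. Then $P(Y\ge d\mid Z=z)=P(D\le z)$. By (2),
$$e(\Delta,\rho,d)=E\,G_\Delta(\bar\Phi(D)).$$
Moreover, $E\,\bar\Phi(D)=P(\rho Z+\sigma N\ge d)=q$. Jensen's inequality for $\hat G_\Delta$ proves the claim. For $\rho=0$ we have $e=qG_\Delta(1)\le\hat G_\Delta(q)$, by concavity and $G_\Delta(0)=0$.

(b) The function $G_\Delta$ is continuous, and $G_\Delta'(p)=r_\Delta(z_p)$ away from the points $\bar\Phi(\ell_k)$. By (3), $r_\Delta$ is non-increasing between its jumps at the $\ell_k$. Since $z_p$ decreases in $p$, the function $G_\Delta$ is convex between the listed points and lies below its chords there.

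(c) Clearly $G_\Delta(p)\le A(p):=P(\max_kZ_k\ge z_p)$, so it suffices to show that $A$ is concave. We have
$$A'(p)=\sum_kP(Z_j<z\text{ for all }j\ne k\mid Z_k=z)\Big|_{z=z_p}.$$
Given $Z_k=z$, the variable $Z_j$ has mean $r_{jk}z$ with $r_{jk}<1$, and the conditional covariances do not depend on $z$. Each summand therefore increases in $z$, and so $A'$ decreases in $p$. ∎

### A.3 Proof of Theorem 3

The first inequality is Theorem 2(a). For the second, let $d=d_\alpha$, so that $d\ge z_\alpha$ by (1). The Lipschitz constant of $Q_k$ is at most the sum of the maximal densities of the $\xi_{jk}$, $j<k$. Hence the Lipschitz constants of $Q_1,\dots,Q_K$ sum to at most $L/u_1$. Define
$$R_m=\sum_{k\ge m}Q_k\big(a_m-d(u_m-u_k)\big),\qquad R=\max_mR_m .$$

*Upper bound.* Fix $\Delta$ and $z$. If all indicators in (3) vanish, then $r_\Delta(z)=0$. Otherwise, let $m$ be the first index with $\Delta+zu_m\ge a_m$. For $k\ge m$,
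$$\Delta+zu_k\ \ge\ a_m-z(u_m-u_k)\ \ge\ a_m-d(u_m-u_k)-u_1(z-d)_+ .$$
Since the $Q_k$ are non-increasing, $r_\Delta(z)\le R+L(z-d)_+$. By (5), $G_\Delta(p)\le Rp+Lq/d$ for all $p$. This bound is affine in $p$, so
$$\hat G_\Delta(q)\le q\,(R+L/d). \tag{8}$$

*Lower bound.* Choose $m$ with $R_m=R$, and put $\Delta=u_m(c_m-d)_+\ge0$. Let $z\ge d$ and $k\ge m$. Since $c_k\le c_m$ and $u_k\le u_m$,
$$\Delta+zu_k\ge u_k(c_k-d)_++du_k\ge a_k .$$
Thus all indicators in (3) with $k\ge m$ equal 1. Furthermore,
$$\Delta+zu_k=a_m-d(u_m-u_k)+u_m(d-c_m)_++u_k(z-d).$$
It follows that $r_\Delta(z)\ge R-L\{(d-c_K)_++z-d\}$. By (1) and (5),
$$\alpha\ge e(\Delta,1,d)\ge q\,\{R-L(d-c_K)_+-L/d\}. \tag{9}$$

It remains to bound $(d-c_K)_+$. We have $\bar\Phi(c_K)\le\alpha\le Kq$, and hence $c_K\ge z_\alpha$. If $d>c_K$, then $q\le\bar\Phi(c_K)e^{-c_K(d-c_K)}$. Therefore $(d-c_K)_+\le(\log K)/z_\alpha$. Combining this with (8), (9), $d\ge z_\alpha$ and $q\le\alpha$ proves the theorem. ∎

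### A.4 Proof of Proposition 4

The bivariate normal density satisfies Plackett's identity [6], $\partial_\rho\phi_2(z,y;\rho)=\partial_z\partial_y\phi_2(z,y;\rho)$. Applying it to (2) and integrating by parts gives, for $\rho<1$,
$$\frac{\partial e}{\partial\rho}=\phi(d)\int\frac1\sigma\,\phi\Big(\frac{z-\rho d}{\sigma}\Big)\,dr_\Delta(z).$$
By (3), the signed measure $dr_\Delta$ consists of atoms at the $\ell_k$ and the bounded density
$$\sum_k\mathbf 1\{z>\ell_k\}\,u_kQ_k'(\Delta+zu_k).$$
Since no $\ell_k$ equals $d$, this density is continuous at $d$, and the contribution of the atoms vanishes as $\rho\uparrow1$. Hence
$$\lim_{\rho\uparrow1}\frac{\partial e}{\partial\rho}=\phi(d)\sum_{k:\ \ell_k<d}u_kQ_k'(\Delta+du_k)<0,$$
where the inequality is strict because the sum contains a term with $k\ge2$. Since $e$ is continuous at $\rho=1$, the claim follows. ∎
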